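\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\A{{\mathbf A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\gen}[1]{\operatorname{span}(#1)}
\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}

\begin{document}
\title{A short proof of the Pollack--Shah integral representation on $\GL_2\times\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
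Pollack and Shah showed that a two-variable Rankin--Selberg integral on $\GL_2\times\GSp_4$ represents the product of the $\Std\times\Spin$ and $\mathbf 1\times\Std$ $L$-functions. We give a short proof. Writing the spherical section as an average over a two-dimensional abelian group splits the local integral into two factors, one for each $L$-function, and we evaluate both by hand. No Pieri rule, symmetric algebra decomposition, or comparison of multiplicities is needed.
\end{abstract}

\maketitle

\section{Introduction}

Following the two-variable constructions of Bump, Friedberg, and Ginzburg \cite{bfg}, Pollack and Shah \cite{ps} found a single integral for two $L$-functions on $\GL_2\times\GSp_4$. One is the degree eight $L$-function studied by Novodvorsky \cite{nov}. The other is the degree five $L$-function of $\GSp_4$, which is represented by the doubling integral of Piatetski-Shapiro and Rallis \cite{gpsr}. This paper gives a simpler proof of their main theorem, \cite[Theorem 2.1]{ps}.

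Let $H=\GL_2\boxtimes\GSp_4\subseteq\GSp_6$ be the group of pairs with equal similitudes, and let $Z$ be the center of $\GSp_6$. Let $E_S^*(g,s,w)$ be the normalized degenerate Eisenstein series on $\GSp_6$ attached to flags of isotropic subspaces of dimensions two and three. For cusp forms $\phi_1\in\pi_1$ on $\GL_2$ and $\phi_2\in\pi_2$ on $\GSp_4$, generic and with trivial central characters, put
\[I_S^*(\phi_1,\phi_2,s,w)=\int_{H(\Q)Z(\A)\backslash H(\A)}E_S^*(g,s,w)\phi_1(g_1)\phi_2(g_2)\,dg.\]
Full definitions are in Section \ref{subsec:global}, where the result is restated as Theorem \ref{thm:main}.

\begin{theorem}[Pollack--Shah]
The integral $I_S^*(\phi_1,\phi_2,s,w)$ is Eulerian, and its factor at each unramified prime $p$ is
\[L(w-2,\pi_{2,p},\Std)\,L(s,\pi_{1,p}\times\pi_{2,p},\Std\times\Spin).\]
\end{theorem}

\subsection{Separating the two variables}

Most of the proof in \cite{ps} is the unramified calculation. There the local integral is expanded in characters of $\SL_2(\C)\times\Spin_5(\C)$. The product of $L$-functions is expanded in the same characters, using two symmetric algebra decompositions and an orthogonal Pieri rule. The two sets of coefficients count lattice points in polytopes depending on five parameters, and they are matched case by case.

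We instead factor the local integral before expanding anything. A function on $\GSp_6(\Q_p)$ that is spherical and has the equivariance of the section must be a multiple of the section. We produce such a function by averaging the norm of a vector over a group $\mathbf G_m\times\mathbf G_a$, and this average can be absorbed into the domain of integration. Up to an explicit constant, the local integral becomes
\[\int_{N\backslash\GL_2(\Q_p)}W_1(h^\epsilon)|\det h|^{s-1}\int_{\Sp_4(\Q_p)}W_2(m(h)g)\|g\|^{-w}\,dg\,dh,\]
in the notation of Section \ref{sec:unfolding}. The inner integral is a Hecke operator applied to the Whittaker function $W_2$, and its eigenvalue gives the degree five $L$-function. What is left is Novodvorsky's integral, which is a $2\times2$ determinant.

These last two evaluations are classical, but we prove both. Beyond basic facts on cusp forms, Eisenstein series, and unramified representations, we use only the uniqueness of Whittaker models, the Casselman--Shalika formula, and Weyl's character formula. No result of \cite{ps} is assumed. The further results in \cite[\S4]{ps}, on ramified integrals, first term identities, and poles, are not part of the main theorem and are not treated here.

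\subsection{Relation to earlier work}

The idea that the integral should combine the doubling integral with Novodvorsky's is due to Pollack and Shah. In \cite[\S1.1]{ps} they explain it heuristically, by applying Garrett's pullback formula \cite{garrett} to a divergent integral on a subgroup of $\GSp_8$. Our contribution is a convergent local form of that heuristic, Proposition \ref{prop:key}, and the resulting proof. Our unfolding follows theirs, with a shorter analysis of the orbits.

Obtaining a section by integrating a Siegel section on a larger group is a familiar part of the pullback formula. Ginzburg and Soudry \cite{gs1,gs2} use such identities systematically to derive Rankin--Selberg integrals from the doubling method. Pollack \cite{pollack} uses the pullback formula to shorten local calculations on orthogonal groups, and Cauchi and Gutierrez Terradillos \cite{cg} apply it to an integral on $\GL_4\times\GL_2$. Recognizing a Hecke series inside a local integral is in the spirit of Piatetski-Shapiro and Rallis \cite{newway}.

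Section \ref{sec:unfolding} unfolds the global integral and rewrites its local factors. Section \ref{sec:unramified} evaluates them at the unramified primes.

\section{Unfolding}\label{sec:unfolding}

After stating the theorem in Section \ref{subsec:global}, we obtain the Euler product in Section \ref{subsec:unfolding}. Section \ref{subsec:key} contains the main new step. The routine estimate that justifies the unfolding is in Section \ref{subsec:conv}.

\subsection{The global integral}\label{subsec:global}

Let $V$ be the symplectic space over $\Q$ with ordered basis $e_1,e_2,e_3,f_3,f_2,f_1$, where $\langle e_i,f_j\rangle=\delta_{ij}$ and $\langle e_i,e_j\rangle=\langle f_i,f_j\rangle=0$. The group $G=\GSp_6$ acts on $V$ on the right, with similitude $\mu$ and center $Z$. Put $V_1=\gen{e_1,f_1}$ and $V_2=\gen{e_2,e_3,f_3,f_2}$. The subgroup of $G$ preserving both is $H=\GL_2\boxtimes\GSp_4$. We write its elements as $g=(g_1,g_2)$ and identify $\Sp_4$ with $1\times\Sp_4$. Adelic Haar measures are products of local ones that give the $\Z_p$-points volume $1$. For a unipotent group $U$, the quotient $[U]=U(\Q)\backslash U(\A)$ has volume $1$.

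Let $P\subseteq G$ be the stabilizer of $\gen{f_1,f_2}\subseteq\gen{f_1,f_2,f_3}$. An element of $P$ has diagonal blocks $m_1,m_2,\mu m_2^{-1},\mu m_1^*$, with $m_1\in\GL_2$, $m_2\in\GL_1$, and $\det m_1^*=(\det m_1)^{-1}$. Set
\[\chi=|\det m_1|^w|m_2|^{2s}|\mu|^{-s-w}.\]
Let $\Phi=\prod_v\Phi_v$ be a factorizable section of the unnormalized induction $\ind_{P(\A)}^{G(\A)}\chi$. The series
\[E(g,s,w)=\sum_{\delta\in P(\Q)\backslash G(\Q)}\Phi(\delta g)\]
converges absolutely when $\re s$ and $\re(w-2s)$ are large, and it continues meromorphically \cite{mw}.

Let $\pi_1$ and $\pi_2$ be cuspidal automorphic representations of $\GL_2(\A)$ and $\GSp_4(\A)$ with trivial central characters, and let $\phi_i\in\pi_i$ be nonzero pure tensors. Let $S\ni\infty$ be a finite set of places such that, for $p\notin S$, the vectors $\phi_1,\phi_2,\Phi_p$ are spherical at $p$ and $\Phi_p(1)=1$. Define
\[I(\phi_1,\phi_2,s,w)=\int_{H(\Q)Z(\A)\backslash H(\A)}E(g,s,w)\phi_1(g_1)\phi_2(g_2)\,dg.\]
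With $\zeta_p(u)=(1-p^{-u})^{-1}$, put
\begin{equation}\label{eqn:norm}
d_p(s,w)=\zeta_p(2s)\zeta_p(w-1)\zeta_p(2w-4)\zeta_p(w+2s-2)\zeta_p(w-2s).
\end{equation}
The normalized objects $E_S^*$ and $I_S^*$ are $E$ and $I$ multiplied by $\prod_{p\notin S}d_p(s,w)$.

\begin{theorem}\label{thm:main}
If $\pi_2$ is globally generic, then
\[I_S^*(\phi_1,\phi_2,s,w)=L^S(w-2,\pi_2,\Std)\,L^S(s,\pi_1\times\pi_2,\Std\times\Spin)\prod_{v\in S}I_v(s,w),\]
where $I_v$ is the local integral \eqref{eqn:local}. More precisely, $I=\prod_vI_v$, and for every $p\notin S$,
\begin{equation}\label{eqn:main}
d_p(s,w)I_p(s,w)=L(w-2,\pi_{2,p},\Std)\,L(s,\pi_{1,p}\times\pi_{2,p},\Std\times\Spin).
\end{equation}
If $\pi_2$ is not globally generic, the integral vanishes.
\end{theorem}

Throughout, $\re s$ and $\re(w-8s)$ are taken sufficiently large. The identities extend from this open set by meromorphic continuation.

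\subsection{The Euler product}\label{subsec:unfolding}

Let $N\subseteq\GL_2$ be the group of matrices $n(r)=\mm{1}{r}{0}{1}$. Let $U\subseteq\Sp_4$ be the Klingen unipotent radical, consisting of the matrices
\[u(x,y,z)=\begin{pmatrix}1&x&y&z\\&1&0&y\\&&1&-x\\&&&1\end{pmatrix}.\]
Its center $N_0$ consists of the elements $n_0(z)=u(0,0,z)$. For $h=\mm abcd\in\GL_2$, put
\[h^\epsilon=\mm{a}{-b}{-c}{d},\qquad m(h)=\diag(\det h,h,1)\in\GSp_4,\qquad \iota(h)=(h^\epsilon,m(h))\in H.\]
Let $D$ be the abelian subgroup $Z\times N_0\times\iota(N)$ of $H$.

Fix a character $\psi$ of $\Q\backslash\A$ of conductor $1$. The Whittaker functions of $\phi_1$ and $\phi_2$ are
\begin{align*}
W_{\phi_1}(g)&=\int_{\Q\backslash\A}\phi_1(n(r)g)\psi(-r)\,dr,\\
W_{\phi_2}(g)&=\int_{\Q\backslash\A}\int_{[U]}\phi_2\big(u(x,y,z)m(n(r))g\big)\psi(-x-r)\,du\,dr.
\end{align*}
The product $W_{\phi_1}(g_1)W_{\phi_2}(g_2)$ is left invariant under $D(\A)$.

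As in \cite{ps}, let $\gamma\in\Sp_6(\Z)$ send the ordered basis of $V$ to $e_3,\,-f_1,\,e_2,\,f_2,\,e_1-e_3,\,f_1+f_3$. Then $P'=\gamma^{-1}P\gamma$ is the stabilizer of the flag
\[X_0=\gen{e_1-e_3,\ f_1+f_3}\ \subseteq\ Y_0=X_0\oplus\gen{f_2}.\]

\begin{theorem}\label{thm:unfold}
We have
\[I(\phi_1,\phi_2,s,w)=\int_{D(\A)\backslash H(\A)}W_{\phi_1}(g_1)W_{\phi_2}(g_2)\Phi(\gamma g)\,dg.\]
\end{theorem}

The set $P(\Q)\backslash G(\Q)$ parametrizes the rational isotropic flags $X\subseteq Y$ with $\dim X=2$ and $\dim Y=3$. The next lemma spares us from listing their orbits.

\begin{lemma}\label{lem:orbits}
If $(X,Y)$ is not in the $H(\Q)$-orbit of $(X_0,Y_0)$, then its stabilizer in $H$ contains, as a normal subgroup, the unipotent radical of a proper parabolic subgroup of $H$. The stabilizer of $(X_0,Y_0)$ in $H$ is $ZN_0\,\iota(\GL_2)$.
\end{lemma}

\begin{proof}
Suppose that $\ell=Y\cap V_1$ is nonzero. Then $\ell$ is a line, and the stabilizer of the flag lies in the parabolic subgroup of $H$ preserving $\ell$. The unipotent radical of that parabolic fixes $\ell^\perp\supseteq Y$ pointwise, so it is the required subgroup.

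Otherwise $Y+V_2=(Y\cap V_1)^\perp=V$, so $\ell=Y\cap V_2$ is a line. Again the stabilizer of the flag lies in the parabolic preserving $\ell$. Its unipotent radical acts trivially on $\ell^\perp/\ell$, so it preserves both $X$ and $Y$ if $\ell\subseteq X$.

In the remaining case, $Y=X\oplus\ell$ and $X$ is the graph of a map $\theta:V_1\to V_2$. Since $Y$ is isotropic, $\theta$ negates the form and $\ell\perp\theta(V_1)$. As $\Sp_4(\Q)$ is transitive on symplectic bases, we can move $(-\theta e_1,\theta f_1,\ell)$ to $(e_3,f_3,\gen{f_2})$. This moves $(X,Y)$ to $(X_0,Y_0)$.

Finally, $g\in H$ preserves $X_0$ exactly when it acts on $\gen{e_3,f_3}$ by some $h$ and on $V_1$ by $h^\epsilon$. It then acts on $\gen{e_2,f_2}$ with determinant $\det h$, and it preserves $Y_0$ exactly when it preserves $\gen{f_2}$. These elements form $ZN_0\,\iota(\GL_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unfold}]
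By the rapid decay of cusp forms, we may unfold $E$ and write $I$ as a sum over the $H(\Q)$-orbits of flags. Since $\chi$ is trivial on unipotent elements, Lemma \ref{lem:orbits} and cuspidality show that only the orbit of $(X_0,Y_0)$ contributes. Thus
\begin{equation}\label{eqn:open}
I=\int_{(ZN_0)(\A)\,\iota(\GL_2(\Q))\backslash H(\A)}\phi_1(g_1)\phi_2^0(g_2)\Phi(\gamma g)\,dg,\qquad \phi_2^0(g)=\int_{[N_0]}\phi_2(ng)\,dn.
\end{equation}

Expand $\phi_2^0$ along the abelian group $U/N_0$. The constant term vanishes. The group $m(\GL_2(\Q))$ permutes the nontrivial characters transitively, and the stabilizer of $\psi(x)$ consists of the $m(h)$ with $h=\mm{*}{*}{0}{1}$. Next expand the $\psi(x)$-coefficient along $m(N)$. Its constant term contains an integral of $\phi_2$ over the Siegel unipotent radical, so it also vanishes. The elements $m(\diag(a,1))$, $a\in\Q^\times$, permute the other characters simply transitively. Hence
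\[\phi_2^0(g)=\sum_{h\in N(\Q)\backslash\GL_2(\Q)}W_{\phi_2}(m(h)g).\]
Substitute this in \eqref{eqn:open} and combine the sum with the integral, which replaces $\iota(\GL_2(\Q))$ by $\iota(N(\Q))$. Since $\iota(n(r))=(n(-r),m(n(r)))$, integration over $\iota([N])$ then turns $\phi_1$ into $W_{\phi_1}$. These last two steps are justified by Lemma \ref{lem:conv} below, because $\phi_1$ is bounded.
\end{proof}

In particular, $I=0$ if $\pi_2$ is not globally generic. From now on we assume that it is. Uniqueness of Whittaker models gives $W_{\phi_i}=\prod_vW_{i,v}$, where $W_{i,p}$ is spherical and $W_{i,p}(1)=1$ for $p\notin S$. Therefore $I=\prod_vI_v$, with
\begin{equation}\label{eqn:local}
I_v(s,w)=\int_{D(\Q_v)\backslash H(\Q_v)}W_{1,v}(g_1)W_{2,v}(g_2)\Phi_v(\gamma g)\,dg.
\end{equation}

\subsection{The spherical section as an average}\label{subsec:key}

Fix a place $v$, put $F=\Q_v$, and identify groups with their $F$-points. The real place is included only for use in Section \ref{subsec:conv}. Let $K$ be $G(\Z_p)$ or $G(\R)\cap\mathrm O(6)$. Vectors are measured in the maximum norm if $v=p$ and in the Euclidean norm if $v=\infty$.

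For $g$ in $\Sp_4$ or $\SL_2$, let $\|g\|$ be the norm of the vector of all minors of $g$, including the empty minor $1$. For $a\in F^\times$, put $\|a\|=\max(|a|,|a|^{-1})$.

Put $\chi'(q)=\chi(\gamma q\gamma^{-1})$ for $q\in P'$, and define $\Phi'$ on $G=P'K$ by $\Phi'(qk)=\chi'(q)$. If $v=p\notin S$, then $\Phi'(g)=\Phi_p(\gamma g)$, because $\gamma\in K$.

\begin{proposition}\label{prop:key}
There is a constant $c_v(s,w)$, positive for real $s$ and $w$, such that for every measurable function $W$ on $D\backslash H$,
\begin{equation}\label{eqn:key}
c_v(s,w)\int_{D\backslash H}W(g)\Phi'(g)\,dg=\int_{N\backslash\GL_2}\int_{\Sp_4}W(\iota(h)g)\,|\det h|^{s-1}\|g\|^{-w}\,dg\,dh.
\end{equation}
If either integral converges absolutely, so does the other. For $v=p$,
\begin{equation}\label{eqn:cp}
c_p(s,w)=\frac{\zeta_p(w-1)\zeta_p(w+2s-2)\zeta_p(w-2s)}{\zeta_p(w)\zeta_p(2w-2)}.
\end{equation}
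\end{proposition}

We first record some elementary integrals over $F=\Q_p$. Summing geometric series gives
\begin{equation}\label{eqn:geom}
\int_{F^d}\max(R,|x|)^{-u}\,dx=R^{d-u}\frac{\zeta_p(u-d)}{\zeta_p(u)},\qquad
\int_{F^\times}\|a\|^{-u}|a|^\nu\,d^\times a=\frac{\zeta_p(u+\nu)\zeta_p(u-\nu)}{\zeta_p(2u)}.
\end{equation}
The first holds for $R\in p^{\Z}$ and $\re u>d$, and the second for $\re u>|\re\nu|$. Replacing $x$ by $bx$ and applying them in turn, we get
\begin{equation}\label{eqn:rankone}
\int_{F^\times}\int_F\max(\|b\|,|x/b|)^{-u}|b|^{\nu-1}\,dx\,d^\times b=\frac{\zeta_p(u-1)\zeta_p(u-1+\nu)\zeta_p(u-1-\nu)}{\zeta_p(u)\zeta_p(2u-2)}
\end{equation}
for $\re u>1+|\re\nu|$. The same integral over $\R$ converges in the same range.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Enlarge $V$ to $\widetilde V=V\oplus\gen{e_4,f_4}$, and let $g\in G$ act on the new vectors by $e_4g=\mu(g)e_4$ and $f_4g=f_4$. Define
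\[\xi=(e_1-e_3)\wedge(f_1+f_3)\wedge(e_4-e_2)\wedge(f_4+f_2),\qquad \Psi(g)=|\mu(g)|^{2w+s-1}\,|\xi g|^{-w},\]
where $|\xi g|$ is the norm in the standard basis of $\wedge^4\widetilde V$. The function $\Psi$ is right $K$-invariant. (Up to a power of $|\mu|$, it is the restriction to $G$ of a Siegel section on $\GSp_8$.)

The plane $X_0^\perp/X_0$ has basis $e_2,f_2$, and $P'$ acts on it by upper triangular matrices of determinant $\mu$. Hence $P'=ZN_0P''$, where $P''$ is the subgroup acting by $\diag(\mu,1)$. Let $q\in P''$ have similitude $\mu$ and have determinant $\Delta$ on $X_0$. Then $\gamma q\gamma^{-1}$ has $m_2=\mu$ and $\det m_1=\mu^2/\Delta$, so
\[\chi'(q)=|\mu|^{s+w}|\Delta|^{-w}.\]
Modulo $X_0$, the element $q$ multiplies $e_4-e_2$ by $\mu$ and fixes $f_4+f_2$. Thus $\xi q=\mu\Delta\xi$, and
\begin{equation}\label{eqn:equiv}
\Psi(qg)=|\mu|^{-1}\chi'(q)\Psi(g)\qquad(q\in P'',\ g\in G).
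\end{equation}

This determines $\Psi$ on $H=\iota(\GL_2)\ltimes\Sp_4$. Indeed, $\iota(h)$ lies in $P''$ and has $\mu=\Delta=\det h$. An element $g\in\Sp_4$ fixes $e_1,f_1,e_4,f_4$, so the coordinates of $\xi g$ are, up to sign, the minors of $g$. Therefore
\begin{equation}\label{eqn:onH}
\Psi(\iota(h)g)=|\det h|^{s-1}\|g\|^{-w}\qquad(h\in\GL_2,\ g\in\Sp_4).
\end{equation}

Now identify $Z$ with $F^\times$ and average over $ZN_0$:
\[J(g)=\int_{F^\times}\int_F\Psi(z\,n_0(x)g)\,dx\,d^\times z\qquad(g\in G).\]
This function is right $K$-invariant. It is left invariant under $ZN_0$, on which $\chi'$ is trivial. For $q\in P''$ we have $n_0(x)q=q_x\,n_0(x/\mu)$, where $q_x\in P''$ has the same $\mu$ and $\Delta$ as $q$. The substitution $x\mapsto\mu x$ cancels the factor $|\mu|^{-1}$ in \eqref{eqn:equiv}, so $J(qg)=\chi'(q)J(g)$. We conclude that
\begin{equation}\label{eqn:average}
J=c_v\Phi',\qquad\text{where }c_v=J(1).
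\end{equation}
The same argument for $|\Psi|$ shows that $J$ converges absolutely everywhere if it does so at $1$.

To find $J(1)$, write $z\,n_0(x)=\iota(z1_2)g$. Here $g\in\Sp_4$ acts by $\mm{1/z}{x/z}{0}{z}$ on $\gen{e_2,f_2}$ and fixes $e_3,f_3$. For $v=p$, equation \eqref{eqn:onH} gives
\[\Psi(z\,n_0(x))=|z|^{2s-2}\max(\|z\|,|x/z|)^{-w}.\]
So \eqref{eqn:cp} is the case $u=w$, $\nu=2s-1$ of \eqref{eqn:rankone}. For $v=\infty$ the same formula holds up to a bounded factor, so $J(1)$ again converges. It is clearly positive for real $s,w$.

Finally, $D=ZN_0\times\iota(N)$ and $\Psi$ is left $\iota(N)$-invariant. Hence \eqref{eqn:average} gives
\[c_v\int_{D\backslash H}W(g)\Phi'(g)\,dg=\int_{\iota(N)\backslash H}W(g)\Psi(g)\,dg.\]
The Haar measure on $H=\iota(\GL_2)\ltimes\Sp_4$ is $dh\,dg$, so \eqref{eqn:key} follows from \eqref{eqn:onH}. The assertion about absolute convergence is the same calculation for $|W|$, $\re s$, and $\re w$, using Tonelli's theorem.
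\end{proof}

\subsection{Convergence}\label{subsec:conv}

The following estimate completes the proof of Theorem \ref{thm:unfold}. Since $W_{\phi_1}$ is bounded, it also shows that each local integral \eqref{eqn:local} converges absolutely.

\begin{lemma}\label{lem:conv}
If $\re s$ and $\re(w-8s)$ are large, then $\int_{D(\A)\backslash H(\A)}|W_{\phi_2}(g_2)\Phi(\gamma g)|\,dg<\infty$.
\end{lemma}

\begin{proof}
The function $|\Phi(\gamma g)|$ is at most a constant times the product of the local functions $\Phi'$ for the parameters $\re s,\re w$. By Proposition \ref{prop:key}, it therefore suffices to bound
\[\int_{\Sp_4(\A)}\|g\|^{-w}\int_{N(\A)\backslash\GL_2(\A)}|W_{\phi_2}(m(h)g)|\,|\det h|^{s-1}\,dh\,dg\]
for real $s,w$, where $\|g\|=\prod_v\|g_v\|$. For $t$ diagonal, $k$ in the standard maximal compact subgroup, and any $r>0$, we have
\[|W_{\phi_2}(tkg)|\ll_r\|g\|^{4r}\prod_v\prod_\eta\max(1,|\eta(t)|_v)^{-r},\]
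where $\eta$ runs over the two simple roots. For $g=1$ this is the usual gauge estimate: it holds because $W_{\phi_2}$ has finite level and all its derivatives are bounded. The general case follows from the Iwasawa decomposition $kg=n't'k'$, in which $|\eta(t')|_v^{\pm1}\le\|g_v\|^2$.

Write $h=\diag(ab,b)k$. The simple roots take the values $b$ and $a$ on $m(\diag(ab,b))$, and $|\det h|^{s-1}dh=|a|^{s-2}|b|^{2s-2}d^\times a\,d^\times b\,dk$. The integral $\int_{\A^\times}|a|^\sigma\prod_v\max(1,|a|_v)^{-r}d^\times a$ converges for $1<\sigma<r-1$. Taking $s>3$ and $r=2s$, we find that the inner integral is $O(\|g\|^{8s})$. A sufficiently negative power of the height $\|g\|$ is integrable on $\Sp_4(\A)$, and the lemma follows.
\end{proof}

\section{Unramified calculation}\label{sec:unramified}

Fix $p\notin S$. We write $F=\Q_p$, $\zeta=\zeta_p$, and $W_i=W_{i,p}$, and again identify groups with their $F$-points. Proposition \ref{prop:key} gives
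\begin{equation}\label{eqn:separated}
c_p(s,w)I_p(s,w)=\int_{N\backslash\GL_2}W_1(h^\epsilon)|\det h|^{s-1}\int_{\Sp_4}W_2(m(h)g)\|g\|^{-w}\,dg\,dh.
\end{equation}
We evaluate the inner integral in Section \ref{subsec:std} and the outer one in Section \ref{subsec:spin}.

Let $\alpha^{\pm1}$ be the eigenvalues of the Satake parameter of $\pi_{1,p}$ in $\SL_2(\C)$. Let $\beta_1^{\pm1},\beta_2^{\pm1}$ be those of the parameter of $\pi_{2,p}$ in $\Sp_4(\C)=\Spin_5(\C)$. The representation $\pi_{2,p}$ is the spherical constituent of the normalized induction of an unramified character. Write the value of this character on $\diag(a,b,b^{-1},a^{-1})$ as $|a|^{\nu_1}|b|^{\nu_2}$. The image of the Satake parameter in $\mathrm{SO}_5(\C)$ then has eigenvalues $1,p^{\pm\nu_1},p^{\pm\nu_2}$. Thus
\begin{align*}
L(u,\pi_{2,p},\Std)&=\zeta(u)\prod_{j=1}^2\zeta(u+\nu_j)\zeta(u-\nu_j),\\
L(s,\pi_{1,p}\times\pi_{2,p},\Std\times\Spin)&=\prod_{j=1}^2\ \prod_{e,e'=\pm1}(1-\alpha^e\beta_j^{e'}p^{-s})^{-1}.
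\end{align*}
Since the representations are unitary, the sums and integrals below converge in a range independent of $p$.

\subsection{The standard $L$-function}\label{subsec:std}

The next formula is the unramified doubling integral for $\Sp_4$; see B\"ocherer \cite{boch} and Piatetski-Shapiro and Rallis \cite[Part A]{gpsr}. We prove it by descending to a Levi subgroup, in the spirit of \cite{lr}.

\begin{proposition}\label{prop:std}
For every $g'\in\GSp_4$,
\[\int_{\Sp_4}W_2(g'g)\|g\|^{-w}\,dg=\frac{L(w-2,\pi_{2,p},\Std)}{\zeta(w)\zeta(2w-2)\zeta(2w-4)}\,W_2(g').\]
\end{proposition}

For each $j$, the largest absolute value of a $j\times j$ minor is a bi-$\Sp_4(\Z_p)$-invariant function on $\Sp_4$. The Cartan decomposition therefore shows that $\|g^{-1}\|=\|g\|$, and that $\|g\|$ is attained by a $2\times2$ minor.

\begin{lemma}\label{lem:descent}
For $a\in F^\times$ and $h\in\SL_2$, put $t=\diag(a,h,a^{-1})$. Then
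\[|a|^{-2}\int_U\|ut\|^{-w}\,du=\frac{\zeta(w-1)\zeta(2w-4)}{\zeta(w)\zeta(2w-2)}\,\|a\|^{2-w}\|h\|^{1-w}.\]
\end{lemma}

\begin{proof}
Both sides are unchanged by $t\mapsto t^{-1}$, since $\|g^{-1}\|=\|g\|$ and the map $u\mapsto tut^{-1}$ has Jacobian $|a|^4$. Both are bi-$\SL_2(\Z_p)$-invariant in $h$. So we may take $t=\diag(a,b,b^{-1},a^{-1})$ with $|a|,|b|\le1$.

Let $u=u(x,y,z)$. Up to sign and omitting zeros, the $2\times2$ minors of $ut$, multiplied by $ab$, are as follows.
\[\begin{array}{c|l}
\text{columns}&\text{minors times }ab\\ \hline
12&a^2b^2\\
13&a^2\\
14\text{ or }23&ab,\ \ abx,\ \ aby\\
24&b^2,\ \ b^2x,\ \ b^2x^2,\ \ b^2(z-xy)\\
34&1,\ \ y,\ \ y^2,\ \ z+xy
\end{array}\]
Since $b^2(z-xy)=b^2(z+xy)-2b(bx)y$, we obtain
\[\|ut\|=|ab|^{-1}\max(1,|bx|^2,|y|^2,|z+xy|).\]
After the substitutions $z\mapsto z-xy$ and $x\mapsto x/b$, the left side of the lemma is
\[|a|^{w-2}|b|^{w-1}\int_{F^3}\max(1,|x|^2,|y|^2,|z|)^{-w}\,dz\,dx\,dy.\]
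Now apply the first formula in \eqref{eqn:geom} to $z\in F$, and then to $(x,y)\in F^2$ with exponent $2w-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:std}]
Let $\varphi$ be the spherical vector of the principal series, with $\varphi(1)=1$. The group $\GSp_4$ is the product of its Borel subgroup and $\Sp_4(\Z_p)$, so $\varphi$ spans the $\Sp_4(\Z_p)$-fixed vectors. A compactly supported bi-$\Sp_4(\Z_p)$-invariant function $\Theta$ on $\Sp_4$ therefore acts on $\varphi$, and hence on $W_2$, by the scalar $\int\Theta\varphi$. Apply this to the truncations of $\|g\|^{-w}$ and pass to the limit. It remains to compute $\lambda=\int_{\Sp_4}\|g\|^{-w}\varphi(g)\,dg$.

Use the Iwasawa coordinates $g=u\diag(a,h,a^{-1})k$, where $u\in U$ and $h=n(x)\diag(b,b^{-1})$. In these coordinates,
\[dg=|a|^{-4}|b|^{-2}\,du\,dx\,d^\times a\,d^\times b\,dk,\qquad\varphi(g)=|a|^{2+\nu_1}|b|^{1+\nu_2},\qquad\|h\|=\max(\|b\|,|x/b|).\]
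Integrate over $u$ by Lemma \ref{lem:descent}, over $a$ by \eqref{eqn:geom}, and over $(x,b)$ by \eqref{eqn:rankone} with exponent $w-1$. Writing $\zeta(r\pm\nu)$ for $\zeta(r+\nu)\zeta(r-\nu)$, we get
\[\lambda=\frac{\zeta(w-1)\zeta(2w-4)}{\zeta(w)\zeta(2w-2)}\cdot\frac{\zeta(w-2\pm\nu_1)}{\zeta(2w-4)}\cdot\frac{\zeta(w-2)\zeta(w-2\pm\nu_2)}{\zeta(w-1)\zeta(2w-4)},\]
which is the asserted value.
\end{proof}

\subsection{The tensor product $L$-function}\label{subsec:spin}

What remains of \eqref{eqn:separated} is the unramified case of Novodvorsky's integral \cite{nov}. Its value is a symplectic Cauchy identity of Weyl and Littlewood, for which we give the classical determinant proof.

\begin{proposition}\label{prop:spin}
We have
\[\int_{N\backslash\GL_2}W_1(h^\epsilon)W_2(m(h))|\det h|^{s-1}\,dh=\frac{L(s,\pi_{1,p}\times\pi_{2,p},\Std\times\Spin)}{\zeta(2s)}.\]
\end{proposition}

\begin{proof}
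We use the Casselman--Shalika formula \cite[Theorem 5.4]{cs}. For a cocharacter $\omega$ of the diagonal torus, it says that $W_i(\omega(p))=0$ unless $\omega$ is dominant. In the dominant case, $W_i(\omega(p))$ is $\delta_i^{1/2}(\omega(p))$ times the trace of the Satake parameter on the representation of highest weight $\omega$. Here $\delta_i$ is the modulus character of the Borel subgroup.

For $t=\diag(p^k,p^l)$ we have $m(t)=\diag(p^{k+l},p^k,p^l,1)$. This corresponds to the weight $(k,l)$ of $\Sp_4(\C)$, which is dominant when $k\ge l\ge0$. Also $\delta_1(t)=p^{l-k}$ and $\delta_2(m(t))=p^{-3k-l}$. The Iwasawa measure on $N\backslash\GL_2$ contributes $\delta_1^{-1}$, and
\[\delta_1(t)^{-1/2}\,\delta_2(m(t))^{1/2}\,|\det t|^{s-1}=p^{-(k+l)s}.\]

Put $x_1=\alpha p^{-s}$, $x_2=\alpha^{-1}p^{-s}$, $\tau_j=\beta_j+\beta_j^{-1}$, and $\sigma_n(y)=y^n+y^{n-2}+\dots+y^{-n}$. By continuity, we may assume $x_1\neq x_2$ and $\tau_1\ne\tau_2$ when summing the characters. With $(n_1,n_2)=(k+1,l)$, Weyl's character formula gives
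\[p^{-(k+l)s}\sigma_{k-l}(\alpha)=\frac{\det(x_i^{n_j})}{x_1-x_2},\qquad \operatorname{tr}_{(k,l)}(\beta_1,\beta_2)=\frac{\det(\sigma_{n_j}(\beta_i))}{\tau_1-\tau_2}.\]
Our integral is the sum of the products of these two quantities over $n_1>n_2\ge0$. We have $\sum_{n\ge0}x_i^n\sigma_n(\beta_j)=Q_{ij}^{-1}$, where $Q_{ij}=1-\tau_jx_i+x_i^2$. By the Cauchy--Binet formula, the integral equals
\[\frac{\det(Q_{ij}^{-1})}{(x_1-x_2)(\tau_1-\tau_2)}=\frac{Q_{12}Q_{21}-Q_{11}Q_{22}}{(x_1-x_2)(\tau_1-\tau_2)\prod_{i,j}Q_{ij}}=\frac{1-x_1x_2}{\prod_{i,j}Q_{ij}}.\]
Here $1-x_1x_2=\zeta(2s)^{-1}$, and $\prod_{i,j}Q_{ij}^{-1}$ is the $L$-factor.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Section \ref{subsec:unfolding} gave the Euler product and the vanishing in the nongeneric case. Let $p\notin S$. Substituting Propositions \ref{prop:std} and \ref{prop:spin} in \eqref{eqn:separated}, and using \eqref{eqn:cp}, we find
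\[\frac{\zeta(w-1)\zeta(w+2s-2)\zeta(w-2s)}{\zeta(w)\zeta(2w-2)}\,I_p(s,w)=\frac{L(w-2,\pi_{2,p},\Std)}{\zeta(w)\zeta(2w-2)\zeta(2w-4)}\cdot\frac{L(s,\pi_{1,p}\times\pi_{2,p},\Std\times\Spin)}{\zeta(2s)}.\]
The factor $\zeta(w)\zeta(2w-2)$ cancels. The five remaining zeta factors are exactly those in \eqref{eqn:norm}, so this is \eqref{eqn:main}. Taking the product over $p\notin S$ completes the proof. \qed

\end{document}
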